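\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fM}{\mathfrak{M}}
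\newcommand{\uni}{\mathrm{uni}}
\let\ol\overline
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title{Units of ideals in finite monoids of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a finite monoid of Lie type in characteristic $p$, and let $k$ be a commutative ring in which $p$ is invertible. We give an explicit formula for the unit of $k[I]$, for every two-sided ideal $I$ of $M$. Harman, Snowden, and Zelingher found such a formula for the monoid of $n \times n$ matrices. In general, each coefficient is the product of a signed count of unipotent elements, which does not depend on $I$, and a sum over principal right ideals. We show that only semi-idempotent elements occur. For reductive monoids, we express the second factor as a partial sum of a M\"obius function, which we compute. The main step is a formula for the inverse of the intertwining operator attached to an arbitrary pair of opposite parabolic subgroups.
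\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\fM_n$ be the monoid of $n \times n$ matrices over a finite field $\bF_q$ of characteristic $p$, and let $k$ be a commutative ring in which $p$ is invertible. By a theorem of Kov\'acs \cite{Kovacs}, the span in $k[\fM_n]$ of the matrices of rank at most $r$ is a ring with unit. Harman, Snowden, and Zelingher \cite{HSZ} showed that for $r<n$ this unit is
\begin{equation} \label{eq:hsz}
q^{-(n-1)r} \mu_r \sum_m \mu_{\srk m} \qbinom{n-1-\rk m}{r-\rk m} [m], \qquad \mu_i=(-1)^i q^{\binom{i}{2}}.
\end{equation}
Here $m$ runs over the matrices of rank at most $r$ that are \defn{semi-idempotent}, meaning that $m^{N+1}=m^N$ for large $N$, and $\srk m$ is the rank of $m^N$.

The monoid $\fM_n$ is the first example of a finite monoid of Lie type. The class also contains the symplectic, orthogonal, and Vinberg monoids over $\bF_q$, and indeed all finite reductive monoids. In this paper, we determine the unit of every ideal in every such monoid.

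\subsection{The unit formula} \label{ss:formula}

Let $G=\bG^F$, where $\bG$ is a connected reductive group over $\ol{\bF}_p$ and $F$ is a Steinberg endomorphism. We write $G_{\uni}$ for the set of unipotent elements of $G$, and $|G|_p$ for the $p$-part of its order. For a parabolic subgroup $Q=\bQ^F$, we let $U_Q$ be its unipotent radical, and we put $\varepsilon_Q=(-1)^j$, where $j$ is the codimension of $Q$ in the building of $G$.

A \defn{monoid of Lie type} on $G$ is a finite regular monoid $M$, with unit group $G$, that satisfies two conditions:
\begin{enumerate}[(L1)]
\item For each idempotent $e$, the groups
\begin{displaymath}
P(e)=\{g \in G \mid ge=ege\}, \qquad P^-(e)=\{g \in G \mid eg=ege\}
\end{displaymath}
are opposite parabolics, and their unipotent radicals satisfy $U(e)e=\{e\}=eU^-(e)$.
\item Idempotents that generate the same two-sided ideal are conjugate under $G$.
\end{enumerate}
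This notion is due to Putcha; see \cite[Chapter~10]{Renner}. One usually also asks that $M$ be generated by $G$ and its idempotents, but we will not need that.

Fix such a monoid and a two-sided ideal $I$. Our formula has two ingredients. The first is combinatorial. A principal right ideal has the form $X=eM$ with $e$ idempotent. Its stabilizer in $G$ is $P(e)$, so $U_X=U(e)$ depends only on $X$. For principal right ideals $X \subset Y$, put $\kappa(X,Y)=[U_Y : U_X \cap U_Y]$, a power of $p$. For $X \subset I$, define
\begin{displaymath}
c_I(X) = \sum_{X=X_0 \subsetneq \cdots \subsetneq X_t \subset I} \frac{(-1)^t}{\kappa(X_0,X_1) \cdots \kappa(X_{t-1},X_t)},
\end{displaymath}
where the sum is over chains of principal right ideals, of any length $t \ge 0$.

The second ingredient counts unipotent elements. Let $P$ and $P^-$ be opposite parabolics, and put $\bL=\bP \cap \bP^-$. Given a parabolic $Q \subset P$ and $g \in G$, we put $s(Q,g)=0$ unless
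\begin{displaymath}
{}^g\bQ \cap \bL = \bQ \cap \bL.
\end{displaymath}
When this holds, $Q$ and ${}^gQ=gQg^{-1}$ are two facets of an apartment that span the same subspace (\S \ref{ss:chain}). We then put $s(Q,g)=\varepsilon_Q$ if $g$ carries the first facet to the second preserving the orientation of this subspace, and $s(Q,g)=-\varepsilon_Q$ if not. For $m \in M$, choose an idempotent $e$ with $eM=mM$, form $s$ using $P(e)$ and $P^-(e)$, and define
\begin{equation} \label{eq:omega}
\omega(m) = \frac{1}{|G|_p} \sum_{\substack{g \in G \\ eg=m}} \ \sum_{Q \subset P(e)} s(Q,g) \, \frac{|G_{\uni} \cap gU_Q|}{|U_Q|}.
\end{equation}
We will see that the choice of $e$ does not matter. Both $c_I$ and $\omega$ take values in $\ZZ[1/p]$.

\begin{theorem} \label{thm:unit}
Let $I$ be a two-sided ideal in a monoid $M$ of Lie type.
\begin{enumerate}[(a)]
\item The unit of $k[I]$ is
\begin{displaymath}
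\eta_I = \sum_{m \in I} c_I(mM) \, \omega(m) \, [m].
\end{displaymath}
\item We have $\omega(m)=0$ unless $m$ is semi-idempotent.
\item We have
\begin{displaymath}
\eta_I \cdot \sum_{v \in G_{\uni}} [v] = \sum_{e=e^2 \in I} c_I(eM) \sum_{\substack{v \in G_{\uni} \\ ev=ve}} [ev].
\end{displaymath}
\end{enumerate}
\end{theorem}

The hypothesis on $k$ cannot be dropped (Remark~\ref{rmk:p}). For $\fM_n$, the non-zero values of $\omega$ are signed powers of $q$ that depend only on rank and stable rank. Neither feature survives in general, as we show in \S \ref{ss:example}.

\subsection{Reductive monoids}

Suppose now that $M=\bM(\bF_q)$, where $\bM$ is a geometrically irreducible affine algebraic monoid over $\bF_q$ with reductive unit group. We call $M$ a \defn{finite reductive monoid}; we do not assume that $\bM$ is split or normal. In this case the sum over chains collapses. For an idempotent $e$, let $\rk e$ be the $\bF_q$-rank of the unit group of $e\bM e$, and put
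\begin{displaymath}
K(e)=\{g \in G \mid ge=eg=e\}, \qquad \mu(eM)=(-1)^{\rk 1-\rk e} \, |K(e)|_p.
\end{displaymath}

\begin{theorem} \label{thm:reductive}
Let $M$ be a finite reductive monoid. Then $\mu(X)$ is the value at $(X,M)$ of the M\"obius function of the poset of principal right ideals. For any two-sided ideal $I$, the unit of $k[I]$ is
\begin{displaymath}
\eta_I = \sum_m \frac{\omega(m)}{\mu(mM)} \bigg( \sum_{mM \subset Z \subset I} \mu(Z) \bigg) [m],
\end{displaymath}
where $m$ runs over the semi-idempotent elements of $I$, and $Z$ over principal right ideals.
\end{theorem}

For $\fM_n$, the inner sum is $\mu_{n-r}$ times the $q$-binomial coefficient in \eqref{eq:hsz}. The theorem therefore deduces \eqref{eq:hsz} for all $r$ from the much simpler case $r=n-1$ (\S \ref{ss:matrices}). It also answers the question, raised in \cite[Remark~1.2]{HSZ}, of how the M\"obius function of the lattice of subspaces enters that formula.

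\subsection{Related work}

The closest earlier results, and the sources of our tools, are as follows.
\begin{itemize}
\item Okni\'nski and Putcha \cite{OP} proved that the complex algebra of a monoid of Lie type is semi-simple, so that its ideals have units. With $p$ inverted, existence comes down to the invertibility of an intertwining operator, proved by Howlett--Lehrer \cite{HL} and Dipper--Du \cite{DD}. Our contribution is the formula, although our proof does not assume existence.
\item Putcha \cite{Putcha2} inverted the sandwich matrix of a monoid attached to a Borel subgroup, in terms of Kazhdan--Lusztig $R$-polynomials. He also found the units of the orbit algebras of a monoid Hecke algebra \cite{Putcha3}. We treat arbitrary parabolics and the full monoid algebra.
\item For $\fM_n$, Theorem~\ref{thm:unit}(b) is due to Kov\'acs \cite{Kovacs}. Zelingher \cite{Zelingher} has used \eqref{eq:hsz} to obtain a Godement--Jacquet functional equation and the primitive central idempotents, again for $\fM_n$.
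\item Lemma~\ref{lem:kawanaka} is a parabolic form of an identity of Kawanaka \cite{Kawanaka}; see also \cite{Trinh}. The complex in \S \ref{ss:complex} is that of Deligne and Lusztig \cite{DL}. The cancellation in Lemmas~\ref{lem:fibers} and~\ref{lem:qis} is the one that underlies Alvis--Curtis duality; compare \cite{DL, CR}.
\end{itemize}

We collect background in \S \ref{s:prelim}. In \S \ref{s:unipotent}, which concerns only the group $G$, we invert the intertwining operator. Theorem~\ref{thm:unit} is proved in \S \ref{s:unit}, and Theorem~\ref{thm:reductive} in \S \ref{s:reductive}.

\subsection{Notation}

From now on we write $m$ for the basis vector $[m]$. We also use:
\begin{description}[align=right,labelwidth=2.5cm,leftmargin=!]
\item[ $x(m)$ ] The coefficient of $m$ in an element $x$ of a monoid algebra
\item[ $a_Q$ ] The idempotent $|U_Q|^{-1} \sum_{u \in U_Q} u$
\item[ $\theta_H$ ] The sum of the unipotent elements of a subgroup $H \subset G$
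\item[ $L(e)$ ] The centralizer $P(e) \cap P^-(e)$ of an idempotent $e$
\item[ $K(e)$ ] The group of $g \in G$ with $ge=eg=e$
\item[ $f \le e$ ] The relation $ef=fe=f$ on idempotents
\end{description}

\section{Preliminaries} \label{s:prelim}

\subsection{Parabolic subgroups}

We refer to \cite[Chapter~2]{Carter} and \cite{DM} for this material. The \defn{apartment} of a maximally split $F$-stable maximal torus $\bT$ consists of the parabolics $Q$ with $\bT \subset \bQ$. We identify them with the facets of the reflection arrangement of the Weyl group of $G$. These are relatively open simplicial cones; $G$ is the origin, and $Q' \subset Q$ means that $Q$ is a face of $Q'$. We write $d(Q)$ for the dimension of the facet $Q$. Any two parabolics lie in an apartment, which is unique up to conjugation by their intersection.

The root subgroup of a root $\alpha$ is non-trivial. It lies in $Q$ if and only if $\alpha \ge 0$ on $Q$, and $U_Q$ is the product of the root subgroups with $\alpha>0$ on $Q$. Suppose that $P=LU$ and $P^-=LU^-$ are opposite and lie in an apartment with $Q$. Then:
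\begin{enumerate}[(P1)]
\item $(Q \cap P)U_Q$ is a parabolic with unipotent radical $(Q \cap U)U_Q$. It is the facet containing $x+ty$, where $x$ lies in the facet $Q$, $y$ lies in the facet $P$, and $t>0$ is small.
\item $Q \cap L$ is a parabolic of $L$ with unipotent radical $U_Q \cap L$. The group $U_Q$ is the product, in any order, of $U_Q \cap U$, $U_Q \cap L$, and $U_Q \cap U^-$.
\item $P \cap Q$ is parabolic if and only if $U \subset Q$. Both conditions say that no root is positive on one of $P$, $Q$ and negative on the other.
\end{enumerate}

\subsection{Duality}

The \defn{Alvis--Curtis dual} of a class function $\chi$ on $G$ is
\begin{displaymath}
(D\chi)(g) = \sum_{Q \ni g} \varepsilon_Q \, \chi(g a_Q),
\end{displaymath}
where the sum is over all parabolics containing $g$. We need three standard facts. First, $D$ permutes the irreducible complex characters up to sign \cite[Corollary~8.14]{DM}. Second, $\sum_Q \varepsilon_Q=|G|_p$; this is the degree of the Steinberg character \cite[Chapter~9]{DM}. Third, $\theta_G=|G|_p \sum_Q \varepsilon_Q a_Q$; see \cite{Springer} or \cite[Chapter~9]{DM}.

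It follows that $\chi(\theta_G)=|G|_p (D\chi)(1) \ne 0$ for irreducible $\chi$. Thus the central element $\theta_G$ is invertible in $\QQ[G]$, and
\begin{equation} \label{eq:trace}
\frac{1}{|G|} \sum_{\chi} (D\chi)(1) \, (D\chi)(x) = x(1), \qquad
\frac{1}{|G|} \sum_{\chi} (D\chi)(1) \, \chi(x) = \frac{(\theta_G x)(1)}{|G|_p}
\end{equation}
for $x \in \QQ[G]$, where $\chi$ runs over the irreducible characters. For a parabolic $P=LU$ we have $\theta_P=\theta_L \theta_U$, and so the third fact, applied to $L$, gives
\begin{equation} \label{eq:thetaP}
\theta_P = |G|_p \sum_{Q \subset P} \varepsilon_Q a_Q.
\end{equation}

\subsection{Idempotents} \label{ss:idem}

Let $M$ be a monoid of Lie type and let $e$ be an idempotent. By (L2), any idempotent generator of $eM$ is conjugate to $e$, necessarily by an element of $P(e)$. These generators are therefore the elements $u^{-1}eu=eu$ with $u \in U(e)$, and different $u$ give different elements. In the same way, the idempotent generators of $Me$ are the distinct elements $ueu^{-1}=ue$ with $u \in U^-(e)$. Below, $U^+(e)$ means $U(e)$ and $P^+(e)$ means $P(e)$.

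\begin{lemma} \label{lem:pairs}
Let $e$ and $f$ be idempotents.
\begin{enumerate}[(a)]
\item If $f \le e$ then $P^{\pm}(e) \cap P^{\pm}(f)$ is parabolic, and the four groups $P^{\pm}(e)$, $P^{\pm}(f)$ lie in one apartment. We have
\begin{displaymath}
U^{\pm}(f) = (U^{\pm}(f) \cap L(e)) \cdot (U^{\pm}(f) \cap U^{\pm}(e)),
\end{displaymath}
and likewise with $e$ and $f$ exchanged.
\item If $f \le e$ then $U^{\pm}(e) \cap L(f)$ is a subgroup of $K(f)$ of order $\kappa(fM,eM)$.
\item If $f \in eM$ then $eM$ has an idempotent generator $e'$ with $f \le e'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $U(e)f=U(e)ef=\{f\}$, so $U(e) \subset P(f)$. Similarly, $fU^-(e)=\{f\}$ and $U^-(e) \subset P^-(f)$. By (P3), the two intersections are parabolic, and an apartment containing both contains all four groups. The factorizations follow from (P2) and (P3).

(b) The containment follows from the two equalities just noted. By (a), the order of $U(e) \cap L(f)$ is $\kappa(fM,eM)$. The group $U^-(e) \cap L(f)$ is the opposite radical in $L(f)$, so it has the same order.

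(c) The element $fe$ is an idempotent generator of $fM$, and $fe \le e$. Thus $f=u(fe)u^{-1}$ for some $u \in U(fe) \subset P(e)$. Take $e'=ueu^{-1}$.
\end{proof}

\section{Sums over unipotent elements} \label{s:unipotent}

\subsection{Overview}

Throughout this section, $P=LU$ and $P^-=LU^-$ are opposite parabolics of $G$, and we put $a=a_P$ and $b=a_{P^-}$. Left multiplication by $a$ is the \defn{intertwining operator} $b\QQ[G] \to a\QQ[G]$. We first show that its inverse is left multiplication by
\begin{equation} \label{eq:S}
S=|U| \, b \, \theta_P \, \theta_G^{-1}.
\end{equation}
This is not yet explicit, because of the factor $\theta_G^{-1}$. Our goal is Proposition~\ref{prop:key}, which computes the coefficients of $S$ by a Lefschetz trace argument.

\subsection{The inverse of the intertwining operator}

For a parabolic $Q$, put $Q^{\flat}=(Q \cap P^-)U_Q$. By (P1), its unipotent radical is $(Q \cap U^-)U_Q$. We also have $Q^{\flat} \cap P^-=Q \cap P^-$.

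\begin{lemma} \label{lem:fibers}
If the fiber of $Q \mapsto Q^{\flat}$ over $R$ is non-empty, then it is a Boolean interval with least element $R$. The fiber is $\{R\}$ if and only if $R \subset {}^uP$ for some $u \in U^-$, and then $u$ is unique.
\end{lemma}

\begin{proof}
Take an apartment containing $R$ and $P^-$, and a point $y$ of the facet $P^-$. The fiber consists of faces of $R$, so it lies in this apartment. Choose simple roots so that $R$ is the standard parabolic of a set $J$ of simple roots. By (P1), the standard parabolic of $J' \supset J$ is in the fiber if and only if $\alpha(y)=0$ for $\alpha \in J$ and $\alpha(y)>0$ for $\alpha \in J' \setminus J$. This proves the first claim.

The fiber is $\{R\}$ exactly when $\alpha(y)=0$ for $\alpha \in J$ and $\alpha(y) \le 0$ for all simple $\alpha$. This says that $R$ is contained in the parabolic of $-y$. The parabolics opposite to $P^-$ are the distinct groups ${}^uP$ with $u \in U^-$. Any one of them that contains $R$ lies in our apartment, and so is the parabolic of $-y$.
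\end{proof}

\begin{lemma} \label{lem:kawanaka}
We have $b\,\theta_G = \sum_{u \in U^-} b\, \theta_{{}^uP} = |U|\, b\,\theta_P\, b$.
\end{lemma}

\begin{proof}
We have $ba_Q=ba_{Q^{\flat}}$. Expand $b\theta_G$ using \eqref{eq:thetaP} and collect terms according to $Q^{\flat}$. The signs $\varepsilon_Q$ sum to zero on every fiber with more than one element. By Lemma~\ref{lem:fibers} and \eqref{eq:thetaP}, the other fibers contribute $\sum_u b\theta_{{}^uP}=\sum_u b \theta_P u^{-1}$.
\end{proof}

\begin{lemma} \label{lem:S}
We have $S=bSa$, $Sb=b$, and $aS=a$. Moreover:
\begin{enumerate}[(a)]
\item Let $\phi$ be an element of $\QQ[G]$, or a linear operator on a complex representation of $G$. If $b\phi=\phi$ and $a\phi=a$, then $\phi=S$.
\item $S$ is supported on the subgroup generated by $U$ and $U^-$.
\item The element $S'$ obtained by exchanging $P$ and $P^-$ satisfies $S'(g^{-1})=S(g)$.
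\end{enumerate}
\end{lemma}

\begin{proof}
The element $\theta_L$ commutes with $a$ and $b$, and $S=|U|^2 \theta_G^{-1}\theta_L \, ba$. This gives $S=bSa$, and also (c), since each factor is fixed by $g \mapsto g^{-1}$. Lemma~\ref{lem:kawanaka} says that $|U|^2\theta_G^{-1}\theta_L\, bab=b$. This is $Sb=b$, and exchanging $P$ and $P^-$ in it gives $aS=a$. For (a), we compute
\begin{displaymath}
\phi=b\phi=Sb\phi=S\phi=Sa\phi=Sa=S.
\end{displaymath}
For (b), apply (a) to the part of $S$ supported on the subgroup in question.
\end{proof}

\begin{lemma} \label{lem:levi}
Let $P_1=L_1U_1$ and $P_1^-=L_1U_1^-$ be opposite parabolics lying in an apartment with $P$ and $P^-$, and suppose $P \cap P_1$ is parabolic. Let $S_1 \in \QQ[L_1]$ be the element \eqref{eq:S} for the parabolics $P \cap L_1$ and $P^- \cap L_1$ of $L_1$. Then
\begin{displaymath}
S_1(l)=\sum_{u \in U_1} S(ul) \qquad \text{for all $l \in L_1$.}
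\end{displaymath}
\end{lemma}

\begin{proof}
Call the right side $\phi(l)$. It is left invariant under $U^- \cap L_1$, since this group normalizes $U_1$ and $S=bS$. The equation $aS=a$ says that the coefficients of $S$ on a coset $Ug$ sum to~1 if $g \in U$, and to~0 otherwise. The same then holds for the cosets of any subgroup containing $U$, in particular for $U_{P \cap P_1}=U_1(U \cap L_1)$. Thus the values of $\phi$ on $(U \cap L_1)l$ sum to~1 if $l \in U \cap L_1$, and to~0 otherwise. Now apply Lemma~\ref{lem:S}(a) to $L_1$.
\end{proof}

\subsection{A map of cochain complexes} \label{ss:chain}

Order the types of the vertices of the building. This orders the rays of each facet, and so orients all facets in a $G$-invariant way. Let $\cC$ be the augmented cochain complex of the building, with complex coefficients. It has the parabolics as a basis, with $Q$ in degree $d(Q)$, and
\begin{displaymath}
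\delta Q=\sum [Q':Q] \, Q',
\end{displaymath}
where the sum is over $Q' \subset Q$ with $d(Q')=d(Q)+1$. The sign $[Q':Q]$ compares the orientation of $Q'$ with the one given by a vector in $Q'$ followed by an oriented basis for $Q$. The parabolics contained in $P$ span a subcomplex $\cC_P$.

Let $\Sigma$ be the union of the apartments containing both $P$ and $P^-$. Thus $Q \in \Sigma$ if and only if $\bQ \cap \bL$ is a parabolic subgroup of $\bL$.

\begin{lemma} \label{lem:domain}
Each $U^-$-orbit of parabolics meets $\Sigma$ exactly once.
\end{lemma}

\begin{proof}
An apartment containing $Q$ and $P^-$ contains ${}^uP$ for some $u \in U^-$, and then ${}^{u^{-1}}Q \in \Sigma$. Now suppose that $Q$ and ${}^uQ$ both lie in $\Sigma$. Let $\lambda$ be a central cocharacter of $\bL$ that contracts $\bU^-$. Its image lies in both $\bQ$ and ${}^u\bQ$, so ${}^u\bQ$ is the conjugate of $\bQ$ by $\lambda(t)u\lambda(t)^{-1}$ for every $t$. In the limit we find ${}^u\bQ=\bQ$.
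\end{proof}

For $Q \in \Sigma$, put $\ol{Q}=(Q \cap L)U \subset P$. Work in an apartment containing $Q$, $P$, and $P^-$. The roots vanishing on $\ol{Q}$ are the roots of $L$ vanishing on $Q$, so the span of $Q$ is contained in that of $\ol{Q}$. If $d(Q)=d(\ol{Q})$ then the spans agree, and we put $\pi(Q)=\ol{Q}$ or $\pi(Q)=-\ol{Q}$ according as the two orientations agree or not. This does not depend on the apartment. For all other parabolics, including those outside $\Sigma$, we put $\pi(Q)=0$. By the definition of $s$,
\begin{equation} \label{eq:s}
s(Q,g)=\varepsilon_Q \cdot \big( \text{the coefficient of $Q$ in $\pi({}^gQ)$} \big) \qquad \text{for $Q \subset P$.}
\end{equation}

\begin{lemma} \label{lem:pi}
The map $\pi \colon \cC \to \cC_P$ commutes with $\delta$.
\end{lemma}

\begin{proof}
If $Q \notin \Sigma$ then no $Q' \subset Q$ lies in $\Sigma$, so $\pi\delta Q=0=\delta\pi Q$. Let $Q \in \Sigma$, and let $R \subset P$ satisfy $d(R)=d(Q)+1$. We compare the coefficients of $R$ in $\pi\delta Q$ and $\delta\pi Q$. Both vanish unless $R \subset \ol{Q}$, so assume this.

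Fix an apartment containing $R$ and $P^-$. Its torus lies in $\mathbf{R} \cap \bL$, so the apartment contains $Q$ and every $Q' \in \Sigma$ with $\ol{Q'}=R$. Let $E$ be the span of $R$, and let $\Omega$ be the open cone in $E$ on which the roots of $L$ have the same signs as on $R$. The terms of $\delta Q$ that contribute to the coefficient of $R$ are the facets $Q'$ that are open in $E$, lie in $\Omega$, and have $Q$ as a face. Each contributes the sign comparing the orientation of $R$ with the one given by a vector in $Q'$ followed by an oriented basis for $Q$.

Suppose $\ol{Q}=R$. Then $\pi(Q)=0$. The facet $Q$ lies in $\Omega$, so there are two facets $Q'$, on opposite sides of $Q$, and their contributions cancel.

Suppose $\ol{Q} \ne R$. Then $d(\ol{Q})=d(Q)$, and $Q$ and $\ol{Q}$ lie in the same relatively open codimension one face of $\Omega$. There is thus a single facet $Q'$, and it lies on the same side of this face as $R$. Its contribution is $[R:\ol{Q}]$ times the sign comparing $Q$ with $\ol{Q}$, which is the coefficient of $R$ in $\delta\pi Q$.
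\end{proof}

\subsection{The Deligne--Lusztig complex} \label{ss:complex}

Let $V$ be a finite dimensional complex representation of $G$. We denote coinvariants by a subscript. Since $Q' \subset Q$ implies $U_Q \subset U_{Q'}$, the complex $\cC \otimes V$, with its diagonal action of $G$, has a quotient complex
\begin{displaymath}
\cX=\bigoplus_Q Q \otimes V_{U_Q}.
\end{displaymath}
Let $i \colon \cY \to \cX$ be the inclusion of the subcomplex formed by the terms with $Q \subset P$. Note that $U$ acts trivially on $\cY$.

\begin{lemma} \label{lem:qis}
The composite $\cY \to \cX \to \cX_{U^-}$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fibers}, the terms of $\cX$ indexed by one-element fibers form the subcomplex $\cX'=\bigoplus_{u \in U^-} u\cY$, and $\cX'_{U^-}=\cY$. We must show that $(\cX/\cX')_{U^-}$ is acyclic.

The number $|Q \cap P^-|$ is constant on fibers and on $U^-$-orbits. If $Q' \subset Q$ then $|Q' \cap P^-| \le |Q \cap P^-|$. Equality forces $Q^{\flat} \subset Q' \subset Q$, so that $Q'$ and $Q$ are in the same fiber. This number therefore defines a $U^-$-stable filtration of $\cX/\cX'$, whose associated graded complex has one summand for each fiber with more than one element.

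The summand for the fiber over $R$ has stabilizer $R \cap U^-$, which equals $Q \cap U^-$ for each $Q$ in the fiber. Since $(Q \cap U^-)U_Q=U_R$, its coinvariants under this stabilizer form the tensor product of $V_{U_R}$ with the cochain complex of a Boolean interval of positive length. This is acyclic.
\end{proof}

\begin{lemma} \label{lem:rho}
The formula
\begin{displaymath}
\rho(Q \otimes x)=\sum_{u \in U^-} \pi({}^uQ) \otimes ux
\end{displaymath}
defines a map of complexes $\rho \colon \cX \to \cY$. On the cohomology of $\cX$, we have $i\rho=S'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pi}, the formula defines a map of complexes $\cC \otimes V \to \cY$, and clearly $\rho u=\rho$ for $u \in U^-$. To see that it factors through $\cX$, it thus suffices to consider $Q \in \Sigma$. By Lemma~\ref{lem:domain}, we then have
\begin{displaymath}
\rho(Q \otimes x)=\pi(Q) \otimes \sum_{u \in Q \cap U^-} ux.
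\end{displaymath}
Suppose $\pi(Q) \ne 0$. Then only roots of $L$ vanish on $Q$, so $Q \cap U^-=U_Q \cap U^-$. The other two factors of $U_Q$ in (P2) lie in $U_{\ol{Q}}$. Hence the last sum equals $|Q \cap U^-| \, a_Q x$ in $V_{U_{\ol{Q}}}$, and this depends only on the image of $x$ in $V_{U_Q}$. Thus $\rho$ is defined on $\cX$. If $Q \subset P$ then $\pi(Q)=Q$ and $Q \cap U^-=1$, so $\rho i$ is the identity.

Now pass to cohomology, and put $\phi=i\rho$. We have $a\phi=\phi$ and $\phi b=\phi$. By Lemma~\ref{lem:qis}, every $U^-$-invariant class has the form $b\,i(y)$, and $b\phi(b\,i(y))=b\,i\rho i(y)=b\,i(y)$. Therefore $b\phi=b\phi b=b$. Lemma~\ref{lem:S}(a), with $P$ and $P^-$ exchanged, gives $\phi=S'$.
\end{proof}

\subsection{The key result}

Define $\Xi \in \ZZ[1/p][G]$ by
\begin{displaymath}
\Xi(g)=\frac{1}{|G|_p} \sum_{Q \subset P} s(Q,g) \, \frac{|G_{\uni} \cap gU_Q|}{|U_Q|}.
\end{displaymath}

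\begin{proposition} \label{prop:key}
We have $S(g)=\sum_{u \in U^-} \Xi(ug)$ for all $g \in G$. Equivalently, $b\,\theta_P\,\theta_G^{-1}=b\,\Xi$.
\end{proposition}

\begin{proof}
Let $V$ be irreducible with character $\chi$. For an endomorphism $\phi$ of $\cX$ or $\cY$, put $\Lambda(\phi)=\varepsilon_G \sum_d (-1)^d \tr(\phi \text{ in degree } d)$. The term indexed by $Q$ is thus counted with sign $\varepsilon_Q$, and $\Lambda(g)=(D\chi)(g)$ on $\cX$. As $\Lambda(\phi)$ depends only on the action of $\phi$ on cohomology, Lemma~\ref{lem:rho} gives
\begin{displaymath}
(D\chi)(S'g)=\Lambda(i\rho g)=\Lambda(\rho g i).
\end{displaymath}
For $Q \subset P$, we have $\rho g i(Q \otimes x)=\sum_{u \in U^-} \pi({}^{ug}Q) \otimes ugx$. Identifying $V_{U_Q}$ with $a_QV$ and using \eqref{eq:s}, we obtain
\begin{displaymath}
(D\chi)(S'g)=\sum_{u \in U^-} \sum_{Q \subset P} s(Q,ug) \, \chi(ug\,a_Q).
\end{displaymath}
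Multiply by $(D\chi)(1)/|G|$, sum over $\chi$, and apply \eqref{eq:trace}. The left side becomes $S'(g^{-1})=S(g)$. Since $G_{\uni}$ is closed under inversion, we have $(\theta_G h a_Q)(1)=|G_{\uni} \cap hU_Q|/|U_Q|$ for $h \in G$. The right side thus becomes $\sum_u \Xi(ug)$.
\end{proof}

\section{The unit formula} \label{s:unit}

We return to a monoid $M$ of Lie type, and work in $\QQ[M]$.

\subsection{The element attached to a right ideal}

For a principal right ideal $Y=eM$, put $z_Y=e\,\theta_{P(e)}$. By \S \ref{ss:idem}, this does not depend on the idempotent generator $e$. In fact,
\begin{equation} \label{eq:z}
z_Y=\sum_{u \in U(e)} u^{-1} e\,\theta_{L(e)} u = \sum_{e'} e'\theta_{L(e')},
\end{equation}
where $e'$ runs over the idempotent generators of $Y$. Apply \S \ref{s:unipotent} to $P(e)$ and $P^-(e)$. Since $eb=e$, Proposition~\ref{prop:key} and \eqref{eq:omega} give
\begin{equation} \label{eq:z-omega}
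z_Y\theta_G^{-1} = |U(e)|^{-1} eS = e\,\Xi=\sum_{mM=Y} \omega(m) \, m.
\end{equation}
It follows that $\omega$ does not depend on any choices, and is invariant under conjugation.

\begin{lemma} \label{lem:product}
Let $f$ be an idempotent and $Y$ a principal right ideal. Let $\cF$ be the set of idempotents $f' \in Y$ with $Mf'=Mf$. If $\cF$ is empty, then $fz_Y$ is a linear combination of elements $m$ with $MmM \subsetneq MfM$. Otherwise,
\begin{displaymath}
fz_Y=\sum_{f' \in \cF} \kappa(f'M,Y)^{-1} \, f\,\theta_{P(f')}.
\end{displaymath}
\end{lemma}

\begin{proof}
Write $Y=eM$. If $MfeM=MfM$ then, as $M$ is finite, $fex=f$ for some $x \in M$. In that case $exf$ belongs to $\cF$. This proves the first claim.

Suppose $\cF$ is non-empty. We have $ff'=f$ for $f' \in \cF$, so it suffices to prove the formula with $f$ replaced by a member of $\cF$. By Lemma~\ref{lem:pairs}(c), we may then assume $f \le e$. Put $N=U^-(f) \cap L(e)$. Any $u \in U^-(f)$ factors as $u_2u_1$ with $u_2 \in U^-(e)$ and $u_1 \in N$, and then $euf=u_1f$. Hence $uf \in Y$ if and only if $u \in N$. Thus $\cF$ consists of the distinct elements $ufu^{-1}$ with $u \in N$, and each $f' \in \cF$ satisfies $f' \le e$.

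Apply Lemma~\ref{lem:kawanaka} to the parabolics $P^{\pm}(f) \cap L(e)$ of $L(e)$. Since $fN=\{f\}$, it gives $f\theta_{L(e)}=\sum_{f' \in \cF} f\theta_{P(f') \cap L(e)}$. Multiplying on the right by $\theta_{U(e)}$, we find
\begin{displaymath}
fz_Y=\sum_{f' \in \cF} f\,\theta_{P(f') \cap P(e)}.
\end{displaymath}
Next, apply Lemma~\ref{lem:kawanaka} to the parabolics $P^{\pm}(e) \cap L(f')$ of $L(f')$. By Lemma~\ref{lem:pairs}(b), the homomorphism $l \mapsto f'l$ on $L(f')$ kills $U^-(e) \cap L(f')$, a group of order $\kappa(f'M,Y)$. Therefore $f'\theta_{L(f')}=\kappa(f'M,Y) \, f'\theta_{P(e) \cap L(f')}$. Multiplying by $f$ on the left and $\theta_{U(f')}$ on the right, we find
\begin{displaymath}
f\,\theta_{P(f')}=\kappa(f'M,Y) \, f\,\theta_{P(f') \cap P(e)}.
\end{displaymath}
The two displayed equations prove the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unit}(a) and (c)}

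Let $\eta=\eta_I$ be the element in the statement. By \eqref{eq:z-omega}, we have $\eta\,\theta_G=\sum_{Y \subset I} c_I(Y)z_Y$. Together with \eqref{eq:z}, this is (c). As $\eta$ has coefficients in $\ZZ[1/p]$, it suffices to prove (a) over $\QQ$.

\textit{Step 1: $\eta$ is a right unit modulo lower terms.}
Removing the first term from each chain in the definition of $c_I$ shows that
\begin{equation} \label{eq:recursion}
\sum_{X \subset Y \subset I} \kappa(X,Y)^{-1} c_I(Y)=1
\end{equation}
for every principal right ideal $X \subset I$. Let $f \in I$ be an idempotent, and compute modulo the span of the elements $m$ with $MmM \subsetneq MfM$. Lemma~\ref{lem:product} gives
\begin{displaymath}
f\eta\,\theta_G \equiv \sum_{f'} \bigg( \sum_{f'M \subset Y \subset I} \frac{c_I(Y)}{\kappa(f'M,Y)} \bigg) f\theta_{P(f')} = \sum_{f'} f\theta_{P(f')} = f\theta_G,
\end{displaymath}
where $f'$ runs over the idempotent generators of $Mf$. The last equality is Lemma~\ref{lem:kawanaka}, since these are the conjugates of $f$ under $U^-(f)$. Multiplying by $\theta_G^{-1}$, we get $f\eta \equiv f$.

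Choose a maximal chain $\emptyset=I_0 \subsetneq \cdots \subsetneq I_t=I$ of two-sided ideals of $M$. The elements of $I_j \setminus I_{j-1}$ all generate the same two-sided ideal. By regularity, any $m \in I$ satisfies $m=mf$ for an idempotent $f$ with $Mf=Mm$. We conclude that
\begin{displaymath}
\QQ[I_j] \, (1-\eta) \subset \QQ[I_{j-1}] \qquad \text{for $1 \le j \le t$.}
\end{displaymath}

\textit{Step 2: units exist.}
By Step~1, the element $1-(1-\eta)^t$ of $\QQ[I]$ is a right unit. This applies to every two-sided ideal of $M$. It also applies to the opposite monoid, as the axioms are symmetric. Hence each $\QQ[I_j]$ has a two-sided unit $1_j$, with $1_0=0$.

\textit{Step 3: the lower terms vanish.}
By Step~1, $1_j(1-\eta)$ lies in $\QQ[I_{j-1}]$. It therefore equals $1_{j-1}1_j(1-\eta)=1_{j-1}(1-\eta)$. By induction $1_t(1-\eta)=0$, and so $\eta=1_t$. \qed

\begin{remark} \label{rmk:p}
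Suppose that $MeM$ is maximal among the principal two-sided ideals in $I$, and that $P(e) \ne G$. Let $k$ be any commutative ring for which $k[I]$ has a unit $\eta$. Then $p$ is invertible in $k$. Indeed, let $J$ be the set of generators of $MeM$. For each of the $[G:P(e)]$ right ideals $fM$ with $f \in J$ idempotent, the equation $\eta f=f$ gives $\sum_{x \in J,\, xf \in J} \eta(x)=1$. A given $x \in J$ occurs in exactly $|U(e)|$ of these sums, one for each idempotent generator of $Mx$. Thus $[G:P(e)]$, which is prime to $p$, lies in $pk$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:unit}(b)}

The set of $h \in G$ with $eh=e$ is $U^-(e)K(e)$. Thus \eqref{eq:z-omega} gives
\begin{equation} \label{eq:omega-S}
\omega(eg)=\sum_{x \in K(e)} S(xg).
\end{equation}
The following proposition reduces this sum to a Levi subgroup.

\begin{proposition} \label{prop:descent}
Let $m$ be the product of an idempotent and a unit, and let $f$ be the idempotent power of $m$. Then $m=el$ for some idempotent $e \ge f$ and some $l \in L(f)$, and
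\begin{displaymath}
\omega(m)=\frac{1}{|U(f)|} \sum_{x \in K(e)} S_1(xl),
\end{displaymath}
where $S_1$ is the element \eqref{eq:S} for the parabolics $P^{\pm}(e) \cap L(f)$ of $L(f)$.
\end{proposition}

\begin{proof}
Since $f \in mM$, Lemma~\ref{lem:pairs}(c) and \S \ref{ss:idem} let us write $m=eg$ with $e \ge f$ and $g \in G$. As $f$ commutes with $m$, we have $fg=fm=fmf=fgf$, so $g \in P^-(f)$. By Lemma~\ref{lem:pairs}(a), we can then write $m=uel$ with $u \in U^-(f) \cap L(e)$ and $l \in L(f)$. Now $ufl=mf=fm=fl$, and so $u=1$.

We claim that every element of $mU(f)$ is conjugate to $m$. Write $v \in U(f)$ as $v_1v_2$ with $v_1 \in U(f) \cap L(e)$ and $v_2 \in U(e)$. Then $vm=ev_1l$ lies in $mU(f)$. Thus $v \mapsto vmv^{-1}$ maps $U(f)$ into $mU(f)$. An element commuting with $m$ commutes with $f$, and $U(f) \cap L(f)=1$, so this map is injective. By counting it is surjective, which proves the claim.

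The group $K(e) \subset L(f)$ normalizes $U(f)$. The claim and \eqref{eq:omega-S} therefore give
\begin{displaymath}
|U(f)| \, \omega(m)=\sum_{v \in U(f)} \omega(evl)=\sum_{x \in K(e)} \sum_{v \in U(f)} S(vxl).
\end{displaymath}
By Lemma~\ref{lem:levi}, the inner sum is $S_1(xl)$.
\end{proof}

Suppose now that $\omega(m) \ne 0$. By \eqref{eq:omega}, the proposition applies to $m$. By Lemmas~\ref{lem:S}(b) and~\ref{lem:pairs}(b), $S_1$ is supported on $K(f)$. Since $K(e) \subset K(f)$, we must have $l \in K(f)$. Hence $fm=fl=f$, which says that $m$ is semi-idempotent. This completes the proof of Theorem~\ref{thm:unit}. \qed

\subsection{An example} \label{ss:example}

Let $G$ be split over $\bF_q$, and let $P=TU$ be a Borel subgroup. Let $n$ represent an element $w$ of the Weyl group. For $u \in U^-$, the sign $s(P,un)$ is $(-1)^{\ell(w)}$ if $u \in {}^nU$, and is~0 otherwise, by Lemma~\ref{lem:domain}. Proposition~\ref{prop:key} thus reads
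\begin{displaymath}
S(n)=(-q)^{\ell(w)} \, |U|^{-2} \, |G_{\uni} \cap nU|.
\end{displaymath}
Let $e$ be the operator on $\ZZ[G/U]$ that sends $utU$ to $tU$, for $u \in U^-$ and $t \in T$, and kills all other cosets. For $G$ not a torus, $M=G \cup GeG \cup \{0\}$ is a monoid of Lie type with $P(e)=P$ and $K(e)=1$. By \eqref{eq:omega-S}, we have $\omega(en)=S(n)$.

Take $G=\mathrm{SL}_3(\bF_q)$, and let $n$ be anti-diagonal with middle entry $y$, so that $(en)^2=0$. A matrix $(x_{ij})$ in $nU$ is determined by the free entries $x_{23}$, $x_{32}$, and $x_{33}$. It is unipotent exactly when $x_{33}=3-y$ and $x_{23}x_{32}=(1-y)^3/y$. Hence
\begin{displaymath}
\omega(en)=\begin{cases} -(2q-1)/q^3 & \text{if $y=1$,} \\ -(q-1)/q^3 & \text{if $y \ne 1$.} \end{cases}
\end{displaymath}
So $\omega(m)$ need not be a signed power of $q$, and it is not determined by the two-sided ideals generated by the powers of $m$.

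\section{Reductive monoids} \label{s:reductive}

\subsection{Idempotents and cones}

Let $M=\bM(\bF_q)$ be a finite reductive monoid, and let $\bG$ be the unit group of $\bM$. We use the following results from \cite{Putcha1, Renner}. The monoid $\bM$ is regular, and satisfies (L1) and (L2) with respect to $\bG$. An idempotent $e$ lies in the closure of every maximal torus of its centralizer $\bL(e)$. Finally, $e\bM e$ is a reductive monoid with unit group $e\bL(e)$.

It follows that $M$ is of Lie type. Indeed, (L1) is inherited, and (L2) follows from Lang's theorem since $\bL(e)$ is connected. For $m \in M$, the idempotent generators of $m\bM$ form an orbit of a connected unipotent group defined over $\bF_q$, so one of them, $e$, is rational. Likewise, $\bM m$ has a rational idempotent generator $e'$. The unique $x \in e'\bM e$ with $mx=e$ and $xm=e'$ is then rational, and so $M$ is regular.

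Fix a maximal split torus $\bA$ of $\bG$, with centralizer $\bT$. The cocharacters $\lambda$ of $\bA$ for which $\lim_{t \to \infty} \lambda(t)$ exists in $\bM$ span a polyhedral cone that contains no line. By the theory of affine toric varieties, its faces $\sigma_e$ correspond, reversing order, to the idempotents $e$ of the closure $\ol{\bA}$. The cocharacters in the relative interior $\sigma_e^{\circ}$ are those with limit $e$, and the span of $\sigma_e$ is the real cocharacter space of the stabilizer of $e$ in $\bA$. In particular, $\dim \sigma_e=\rk 1-\rk e$.

The idempotents of $\ol{\bA}$ are exactly the idempotents of $M$ that commute with $\bT$. Indeed, such an idempotent is the limit of a cocharacter of $\bT$, and hence of the sum of its Galois conjugates.

In this section, roots are those of $\bG$ with respect to $\bT$, viewed as linear forms on the real cocharacter space of $\bA$. Let $\bK_e$ be the identity component of the kernel of $\bL(e) \to e\bL(e)$. The component group of this kernel is central in the reductive group $\bL(e)/\bK_e$, so it has order prime to $p$. Thus $|K(e)|_p=|\bK_e(\bF_q)|_p$.

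\begin{lemma} \label{lem:roots}
Let $e \in \ol{\bA}$ be an idempotent. There is a point $x_e \in \sigma_e^{\circ}$ at which all roots of $\bL(e)$ vanish. On $\sigma_e^{\circ}$, the roots of $\bU(e)$ are positive, those of $\bU^-(e)$ are negative, those of $\bK_e$ take both signs, and all other roots vanish.
\end{lemma}

\begin{proof}
The relative Weyl group of $\bL(e)$ preserves $\sigma_e^{\circ}$, and averaging over it yields $x_e$. The group $\bK_e$ is normal in $\bL(e)$ and quasi-split. So the roots of $\bL(e)$ that are non-trivial on $(\bA \cap \bK_e)^{\circ}$, that is, non-zero on $\sigma_e$, are exactly the roots of $\bK_e$. Since they vanish at $x_e$, they take both signs.

Let $\lambda \in \sigma_e^{\circ}$ be a cocharacter, and let $u$ lie in the root subgroup of $\alpha$. If $\alpha(\lambda)=0$ then $u$ commutes with $e$. If $\alpha(\lambda)<0$ then $\lambda(t)u\lambda(t)^{-1}$ tends to~1, and so $eu=e$. In both cases $u \in \bP^-(e)$. Hence the roots of $\bU(e)$ are positive on $\sigma_e^{\circ}$. The roots of $\bU^-(e)$ are their negatives.
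\end{proof}

\subsection{The M\"obius function}

Write $\mu(X,Y)$ for the M\"obius function of the poset of principal right ideals of $M$.

\begin{proposition} \label{prop:mobius}
For principal right ideals $X \subset Y$, we have
\begin{displaymath}
\mu(X,Y)=\frac{\mu(X)}{\kappa(X,Y) \, \mu(Y)}.
\end{displaymath}
In particular, $\mu(X,M)=\mu(X)$.
\end{proposition}

\begin{proof}
We first treat $Y=M$. We must show that $\sum_{Z \supset fM} \mu(Z)=0$ for each idempotent $f \ne 1$. Choose $\bA$ inside $\bL(f)$, and a rational Borel subgroup $\mathbf{B}$ with $\bT \subset \mathbf{B} \subset \bP(f)$. By the Bruhat decomposition, each $B$-orbit of principal right ideals contains $eM$ for exactly one idempotent $e \in \ol{\bA}$. The members of this orbit contain $fM$ if and only if $\sigma_e$ is a face of $\sigma_f$.

For a real cocharacter $x$ of $\bA$, put $w(x)=q^j$, where $j$ is the number of positive roots with $\alpha(x)<0$. This is the size of the $B$-orbit of the parabolic defined by $x$. Define $w_e(x)$ in the same way, using only the roots of $\bK_e$. We integrate $w$ over $\sigma_f$ against the compactly supported Euler characteristic, which gives mass $(-1)^d$ to a relatively open convex polyhedron of dimension $d$. We compute the integral in two ways.

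By Lemma~\ref{lem:roots}, we have $w=w(x_e) \, w_e$ on $\sigma_e^{\circ}$, and $w(x_e)$ is the size of the $B$-orbit of $eM$. Since $\sigma_e^{\circ}$ contains $x_e$, it meets every facet of the root arrangement of $\bK_e$, in the span of $\sigma_e$, in a non-empty relatively open convex set. Hence
\begin{displaymath}
\int_{\sigma_e^{\circ}} w_e = (-1)^{\dim \sigma_e} \sum_R \varepsilon_R = (-1)^{\dim \sigma_e} |K(e)|_p=\mu(eM),
\end{displaymath}
where $R$ runs over all parabolics of $\bK_e(\bF_q)$. Summing over the faces of $\sigma_f$, we find $\int_{\sigma_f} w=\sum_{Z \supset fM} \mu(Z)$.

On the other hand, no root of $\bU^-(f)$ is positive, so $w=w_f$ on $\sigma_f$. This function is constant on lines parallel to $x_f$. Since $f \ne 1$, the cone $\sigma_f$ is non-zero; it contains no line, and has $x_f$ in its relative interior. So each line parallel to $x_f$ in the span of $\sigma_f$ meets $\sigma_f$ in a closed half-line, which has mass~0. Integrating along these lines first gives $\int_{\sigma_f} w=0$, as required.

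For the general case, write $X=fM$ and $Y=eM$ with $f \le e$. By Lemma~\ref{lem:pairs}(a), we may assume $e,f \in \ol{\bA}$. The map $Z \mapsto Ze$ identifies the poset of principal right ideals of $M$ inside $eM$ with the poset of principal right ideals of $eMe$. By the first case, applied to $e\bM e$, we have $\mu(X,Y)=(-1)^{\rk e-\rk f} q^j$. Here $2j$ is the number of roots of $e\bL(e)$ whose root subgroups fix $f$ on both sides. These are the roots of $\bK_f$ that belong to $\bL(e)$ but not to $\bK_e$. The remaining roots of $\bK_f$ are those of $\bK_e$ and those of $\bU^{\pm}(e) \cap \bL(f)$. Thus $|K(f)|_p=q^j \cdot |K(e)|_p \cdot \kappa(X,Y)$, which gives the formula.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reductive}}

The first assertion is part of Proposition~\ref{prop:mobius}. Put $c(Y)=\mu(Y)^{-1} \sum_{Y \subset Z \subset I} \mu(Z)$. For $X \subset I$, the proposition gives
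\begin{displaymath}
\sum_{X \subset Y \subset I} \frac{c(Y)}{\kappa(X,Y)} = \frac{1}{\mu(X)} \sum_{X \subset Z \subset I} \mu(Z) \sum_{X \subset Y \subset Z} \mu(X,Y)=1.
\end{displaymath}
The system \eqref{eq:recursion} is unitriangular, so $c=c_I$. Now apply Theorem~\ref{thm:unit}. \qed

\subsection{Matrix monoids} \label{ss:matrices}

Let $M=\fM_n$, and let $I$ consist of the matrices of rank at most $r$, with $r<n$. Principal right ideals correspond to subspaces of $\bF_q^n$, by taking images, and $\mu(Z)=\mu_i$ for a subspace of codimension $i$. If $m \in I$ has corank $d$, then
\begin{displaymath}
\sum_{mM \subset Z \subset I} \mu(Z)=\sum_{i=n-r}^{d} \qbinom{d}{i} \mu_i = \mu_{n-r} \qbinom{d-1}{n-r-1} = \mu_{n-r} \qbinom{n-1-\rk m}{r-\rk m}.
\end{displaymath}
The middle equality holds because the sum telescopes, by the $q$-Pascal identity.

The other factor $\omega(m)/\mu(mM)$ in Theorem~\ref{thm:reductive} does not depend on $r$. Rather than evaluate \eqref{eq:omega} directly, we read it off from the case $r=n-1$ of \eqref{eq:hsz}, which has a separate short proof in \cite[\S 4.2]{HSZ}. For semi-idempotent $m$, it is $\mu_{\srk m}/\mu_n$. Since $\mu_{n-r}/\mu_n=q^{-(n-1)r}\mu_r$, Theorem~\ref{thm:reductive} now gives \eqref{eq:hsz} for every $r$.

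\end{document}
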